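\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\knapsack}{\textsc{Knapsack}}
\newcommand{\subsum}{\textsc{Subset Sum}}
\newcommand{\clique}{\textsc{Clique}}
\newcommand{\convex}{\textsc{Convex Program}}
\newcommand{\ws}{w_{\#}}
\newcommand{\ps}{p_{\#}}
\newcommand{\problemdef}[3]{%
\par\medskip\noindent
\fbox{\parbox{.97\textwidth}{#1\par\smallskip
\textbf{Input:} #2\par\smallskip
\textbf{Task:} #3}}\par\medskip}

\title{\bfseries No Subexponential Kernels for Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far polynomial-time preprocessing can shrink a \knapsack\ instance $I$ with $\ws$ different item weights. Heeger, Hermelin, Mnich, and Shabtay excluded kernels of size polynomial in $\ws$, which left a gap between a superpolynomial lower bound and an exponential upper bound. We close this gap. Kernels of size $O(2^{\delta \ws})$ exist for every $\delta>0$. In contrast, under the nondeterministic analogue of FPT $\neq$ W[1], there is no kernel of size $2^{o(\ws)}$, and not even one of size $2^{o(\ws)}\cdot|I|^{1-\varepsilon}$. Under a quantitative hypothesis of the same kind, the optimal size of a kernel computed in $O(|I|^c)$ time is $2^{\Theta(\ws/c)}$. Both lower bounds come from an unconditional theorem, which turns a kernel of any size into comparably short proofs of infeasibility.

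We also show that the problem is WK[1]-hard, and that it has a polynomial Turing kernel if and only if every problem in WK[1] has one. All results hold for the number $\ps$ of different profits as well. Our main tool is a simulation of circuits made of arbitrarily large lookup tables that spends only three different weights per gate.
\end{abstract}

\section{Introduction}

This paper determines the kernel size of \knapsack\ with respect to the number $\ws$ of different weights, and with respect to the number $\ps$ of different profits. We show that the size is exponential, assuming that the absence of a clique in a graph is hard to certify. We also identify the assumption under which the problem has no polynomial Turing kernel. We begin with the background on the problem, its two parameters, and kernelization. After that we state our results and explain the ideas behind them.

\paragraph{The Knapsack problem.}
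We work with the decision version, whose NP-hardness goes back to Karp~\cite{Karp}.

\problemdef{\knapsack}
{A set $\mathcal X$ of $n$ items, weights $w:\mathcal X\to\mathbb N$, profits $p:\mathcal X\to\mathbb N$, a capacity $W\in\mathbb N$, and a target $P\in\mathbb N$.}
{Decide whether some $\mathcal S\subseteq\mathcal X$ satisfies $w(\mathcal S)\le W$ and $p(\mathcal S)\ge P$.}

\noindent Here $w(\mathcal S)$ and $p(\mathcal S)$ are the total weight and profit of $\mathcal S$. Items are listed one by one, numbers are written in binary, and $|I|$ is the bit length of an instance $I$. \subsum\ is the special case $w=p$ and $W=P$.

\paragraph{Parameters \boldmath$\ws$ and $\ps$.}
Among items of equal weight it is best to take the most profitable ones. A solution is therefore described by $\ws$ integers, and it can be found by integer programming in few variables. With the recent algorithm of Luo~\cite{Luo}, this takes $2^{O(\ws)}\cdot|I|^{O(1)}$ time. The same holds for $\ps$, as weights and profits can exchange roles~\cite{PRW}.

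Until recently, the evidence that an exponential dependence on $\ws$ is necessary came from the Exponential Time Hypothesis (see~\cite{HHMS}). Two refutations of that hypothesis were announced in October 2026~\cite{OpenAI,Anthropic}, and running-time lower bounds are now being rebuilt on other assumptions, such as FPT $\ne$ W[1]~\cite{Molter,Exactly}. Our exponential lower bounds likewise do not rely on the hardness of 3-SAT.

\paragraph{Kernelization.}
Kernels are the standard model of preprocessing with a guarantee~\cite{book}. We allow the guarantee to depend on the input length as well as on the parameter.

\begin{definition}
A \emph{compression} of size $s(\ws,|I|)$ for \knapsack\ into a language $\Pi$ is a polynomial-time algorithm that maps each instance $I$ to a string $J$ of at most $s(\ws,|I|)$ bits, such that $J\in\Pi$ exactly when $I$ is a yes-instance. It is a \emph{kernel} if $\Pi$ is \knapsack\ itself.
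\end{definition}

Etscheid et al.~\cite{EKMR} gave a polynomial kernel for \subsum\ parameterized by the number of different integers. Heeger et al.~\cite{HHMS} extended it to \knapsack\ with parameter $\ws+\ps$. Their main theorem states that neither $\ws$ nor $\ps$ alone allows a polynomial kernel, unless NP $\subseteq$ coNP/poly. By a recent general theorem of Fomin and Golovach~\cite{FG}, their construction gives this conclusion already under NP $\neq$ coNP.

These results leave room for strong forms of preprocessing. The construction in~\cite{HHMS} uses $O(n^3+\lg^2t)$ weights to combine $t$ instances of a problem solvable in $2^{O(n)}$ time. It therefore says nothing against kernels of size, say, $2^{\sqrt{\ws}}$, however hard that problem is. Nor does it address \emph{polynomial Turing kernels}. These are polynomial-time algorithms that decide the instance with the help of an oracle for some fixed problem, using queries of length polynomial in the parameter~\cite{HKSWW}. This leads to the following questions:
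\begin{quote}
How small can a kernel for \knapsack\ be in terms of $\ws$ or $\ps$? And can Turing kernels achieve polynomial size?
\end{quote}

\subsection{Our results}

We state everything for $\ws$. Each theorem also holds with $\ps$ in its place (see Section~\ref{sec:prelim}).

A problem can be \emph{refuted} in time $T$ if some nondeterministic algorithm accepts no yes-instance, and has an accepting run of at most $T$ steps on every no-instance. Thus NP $\ne$ coNP says that NP-complete problems cannot be refuted in polynomial time. We use a parameterized version of this assumption. In \clique, we ask whether a graph on $N$ vertices has $\kappa$ pairwise adjacent vertices.

\begin{hypothesis}\label{hyp:weak}
There is no function $h$ such that \clique\ can be refuted in $h(\kappa)\cdot N^{O(1)}$ time.
\end{hypothesis}

\noindent This is the nondeterministic analogue of FPT $\neq$ W[1]. With $h$ restricted to computable functions, it reads W[1] $\not\subseteq$ para-coNP. Statements of this type are the subject of parameterized proof complexity~\cite{DMS}. We know of no way to refute \clique\ even in $N^{o(\kappa)}$ time. Our main result is the following.

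\begin{theorem}\label{thm:main}
Assuming Hypothesis~\ref{hyp:weak}, \knapsack\ has no compression of size $2^{o(\ws)}\cdot|I|^{1-\varepsilon}$ for any $\varepsilon\in(0,1]$. In particular, it has no kernel of size $2^{o(\ws)}$. On the other hand, it has a kernel of size $O(2^{\delta\ws})$ for every $\delta>0$.
\end{theorem}

\noindent Both factors in the lower bound are optimal, since size $|I|$ is achieved by doing nothing. As $\ps\le|I|$, the theorem also excludes size $2^{o(\ws)}\cdot\ps^{1-\varepsilon}$ for the combined parameter. If $o(\ws)$ is understood to have a computable rate of convergence, then W[1] $\not\subseteq$ para-coNP suffices.

The kernels in Theorem~\ref{thm:main} are the obvious ones: they solve the instance if there is enough time, and otherwise leave it untouched. We show that this strategy is essentially optimal for every large polynomial time budget. For this we need a quantitative hypothesis, and either of two will do.

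\begin{hypothesis}\label{hyp:strong}
For some $\gamma>0$, at least one of the following holds.
\begin{itemize}
\item[(a)] For infinitely many fixed $\kappa$, \clique\ cannot be refuted in $O(N^{\gamma\kappa})$ time.
\item[(b)] Satisfiability of Boolean circuits with $\nu$ inputs and at most $\nu^2/\lg^2\nu$ gates of fan-in at most two cannot be refuted in $O(2^{\gamma\nu})$ time.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{thm:tradeoff}
Assuming Hypothesis~\ref{hyp:strong}, there are constants $a,A>0$ such that for every integer $c\ge A$ and every $\varepsilon\in(0,1]$, among algorithms running in $O(|I|^c)$ time, \knapsack\ has
\begin{itemize}
\item a kernel of size $O(2^{A\varepsilon\ws/c}\cdot|I|^{1-\varepsilon})$, but
\item no compression of size $O(2^{a\varepsilon\ws/c}\cdot|I|^{1-\varepsilon})$.
\end{itemize}
\end{theorem}

Behind both theorems is a statement that needs no hypothesis and covers all kernel sizes at once. It applies to a wider class of algorithms. A \emph{nondeterministic compression} is a nondeterministic polynomial-time algorithm in which every run either gives up or outputs a string $J$ with the correct answer, and at least one run outputs a string within the size bound.

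\begin{theorem}\label{thm:refute}
There is an absolute constant $C$ such that the following holds for all $c\ge1$, all $\varepsilon\in(0,1]$, and all nondecreasing functions $f\ge1$.
\begin{itemize}
\item[(i)] If \knapsack\ has a nondeterministic compression of size $f(\ws)\cdot|I|^{1-\varepsilon}$ running in $O(|I|^c)$ time, then it can be refuted in $O\big((f(9\ws)\cdot|I|)^{Cc/\varepsilon}\big)$ time.
\item[(ii)] If \knapsack\ can be refuted in $f(\ws)\cdot|I|^{O(1)}$ time, then it has a nondeterministic kernel of size $O(f(\ws))$.
\end{itemize}
\end{theorem}

\noindent For polynomial $f$, part (i) recovers the main theorem of~\cite{HHMS} under NP $\ne$ coNP. For subexponential $f$, the two parts say that nondeterministic kernels of size $2^{o(\ws)}$ exist \emph{if and only if} \knapsack\ can be refuted in $2^{o(\ws)}\cdot|I|^{O(1)}$ time. The lower bounds of Theorems~\ref{thm:main} and~\ref{thm:tradeoff} hold for nondeterministic compressions too, so in that generality a hypothesis about refutations cannot be avoided. We do not know whether FPT $\ne$ W[1] suffices for deterministic kernels.

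Our last result concerns Turing kernels. Hermelin et al.~\cite{HKSWW} introduced the class WK[1] and conjectured that WK[1]-hard problems have no polynomial Turing kernels. For \knapsack, their conjecture is both sufficient and necessary.

\begin{theorem}\label{thm:turing}
\knapsack\ parameterized by $\ws$ is \textup{WK[1]}-hard, and it is \textup{WK[1]}-complete under randomized reductions with one-sided error. It has a deterministic polynomial Turing kernel if and only if every problem in \textup{WK[1]} has one.
\end{theorem}

\noindent Whether membership in WK[1] holds under deterministic reductions remains open.

\subsection{Technical overview}

The items of one weight act as a single integer variable $x$, the number of such items taken. Their total profit is a concave function of $x$, which we are free to design. A single weight can thus store a large table. However, to make an arbitrary table concave we must add a large quadratic term, and this term has to be cancelled elsewhere. Heeger et al.~\cite{HHMS} meet such a term when they select one of $t$ instances. They cancel it with $O(\lg^2t)$ further weights, a constant number for each pair of bits of the selected index. A tight exponential bound cannot afford this quadratic loss.

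We cancel squares by moving them. Consider a circuit whose wires carry integers, and switch to minimizing a convex cost. A term $Dz^2$ with $D\ge0$ on a wire $z$ is viewed as a \emph{debt}. If $z=\alpha y+y'$, then the identity
\begin{equation}\label{eq:parallelogram}
Dz^2+D(\alpha y-y')^2=2\alpha^2D\,y^2+2D\,{y'}^2
\end{equation}
moves the debt to $y$ and $y'$, at the price of one more convex term. Our main gadget does the same when $z=T(y)$ for an \emph{arbitrary} table $T$: two convex terms enforce this relation and move the debt from $z$ to $y$. All debts eventually reach the input bits. There $z^2=z$, and a linear term removes them. In this way each gate costs at most three weights, whatever the size of its table.

We use this simulation in two ways. First, it reduces \clique\ to \knapsack\ with $O(\kappa\lg N+\kappa^2)$ weights. Second, it composes \knapsack\ with itself. Given $t$ partial solutions of one instance, we can ask whether any of them extends to a full solution using only $O(\ws+\lg t)$ weights. We then apply the pruning argument of Fomin and Golovach~\cite{FG}. If the compression outputs fewer than $t-1$ bits, then two different sets of partial solutions have the same output. Such a pair certifies that one partial solution can be discarded. The search tree of the instance can therefore be kept narrow, and the narrow tree is a refutation.

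\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{0,\dots,q-1\}$ and $\lg=\log_2$. Instances have at least one item, and $|I|\ge\max\{2,n\}$. A function on an integer interval is \emph{convex} if its successive differences are nondecreasing.

A set $\mathcal S$ solves a \knapsack\ instance exactly when its complement $\mathcal S'$ satisfies $p(\mathcal S')\le p(\mathcal X)-P$ and $w(\mathcal S')\ge w(\mathcal X)-W$. A negative capacity here means a no-instance, and a negative target can be replaced by zero. This transformation, used by Polak et al.~\cite{PRW}, exchanges $\ws$ with $\ps$ and increases $|I|$ by at most a constant factor. Hence it suffices to treat $\ws$.

Let $k=\ws$, let $w_1,\dots,w_k$ be the different weights, and let $n_i$ be the number of items of weight $w_i$. Let $p_i(x)$ be the total profit of the $x$ most profitable items of weight $w_i$, so that $-p_i$ is convex. The instance is a yes-instance if and only if there are integers $x_i\in[n_i+1]$ with
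\begin{equation}\label{eq:grouped}
\sum_{i=1}^k w_ix_i\le W\qquad\text{and}\qquad\sum_{i=1}^k p_i(x_i)\ge P.
\end{equation}
We call such a vector a \emph{solution}. The upper bounds rest on the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Luo}}]\label{thm:luo}
Feasibility of a rational system of linear inequalities of bit length $L$, with $k$ integer variables and any number of real variables, can be decided deterministically in $2^{O(k)}\cdot L^{O(1)}$ time.
\end{theorem}

\begin{lemma}\label{lem:upper}
There is an integer $A$ such that \knapsack\ can be solved in $O((2^{\ws}|I|)^{A/2})$ time. For every integer $c\ge A$ and every $\varepsilon\in(0,1]$, it has a kernel of size $O(2^{A\varepsilon\ws/c}\cdot|I|^{1-\varepsilon})$ running in $O(|I|^c)$ time.
\end{lemma}

\begin{proof}
Take integer variables $x_1,\dots,x_k$, and a real variable $y_j\in[0,1]$ for each item $j$. Require that the variables of the items of weight $w_i$ sum to $x_i$, that $\sum_iw_ix_i\le W$, and that $\sum_jp(j)y_j\ge P$. For fixed integral $x$, the maximum of the last sum is $\sum_ip_i(x_i)$. So Theorem~\ref{thm:luo} gives the first claim for all large enough $A$.

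If $|I|^c\ge2^{Ak}$, this algorithm takes $O(|I|^{c/2+A/2})=O(|I|^c)$ time, and the kernel outputs a fixed instance with the right answer. Otherwise it outputs $I$, and $|I|=|I|^\varepsilon|I|^{1-\varepsilon}\le2^{A\varepsilon k/c}|I|^{1-\varepsilon}$.
\end{proof}

A \emph{polynomial parameter transformation} (PPT) is a polynomial-time many-one reduction whose output parameter is polynomially bounded in its input parameter. Hardness for WK[1] refers to these reductions. We need only the following facts about the class.

\begin{theorem}[\cite{HKSWW}]\label{thm:wk}
\clique\ parameterized by $\kappa\lg N$ is \textup{WK[1]}-complete. If there is a PPT from $\Pi_1$ to $\Pi_2$, and $\Pi_2$ has a polynomial Turing kernel, then so does $\Pi_1$.
\end{theorem}

\section{No Subexponential Kernel for Parameter \texorpdfstring{\boldmath$\ws$}{w\#}}

This section proves Theorems~\ref{thm:main}, \ref{thm:tradeoff}, and~\ref{thm:refute} in five steps. We first show that \knapsack\ expresses separable convex programs, and then that such programs simulate circuits of lookup tables. Next we encode cliques and Boolean circuits. The fourth step composes \knapsack\ with itself, and the last step derives the theorems.

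\subsection{Convex Programs}

It is convenient to hide the items behind the following problem.

\problemdef{\convex}
{Integer variables $x_1,\dots,x_k$, each with a nonempty finite interval as its domain. Linear equations and one linear inequality $\sum_id_ix_i\le d^*$, all with integer coefficients. A cost $F(x)=\sum_iF_i(x_i)$, where each $F_i$ is convex, integer-valued, and given by the list of its values.}
{Decide whether some point in the domains satisfies the equations, the inequality, and $F(x)\le0$.}

\noindent When no inequality is mentioned, we use $0\le0$. The reduction to \knapsack\ relies on the classical device of writing several equations as the digits of one.

\begin{lemma}\label{lem:convex}
Consider a \convex\ with $k\ge1$ variables, $s$ equations, domains of total size $U$, and numbers of at most $L$ bits. In polynomial time we can construct an equivalent \knapsack\ instance with $\ws\le k+1$, at most $2U$ items, and numbers of $O((s+1)(L+\lg U))$ bits.
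\end{lemma}

\begin{proof}
Translate the variables so that $x_i$ has domain $\{0,\dots,u_i\}$. All numbers then have $O(L+\lg U)$ bits. Add a variable $x_0$ with $u_0=U$, $F_0=0$, and $d_0=0$. Write the equations as $\sum_ie_{r,i}x_i=e^*_r$ for $r\in[s]$, and add $\sum_{i=0}^kx_i=U$ as equation number $s$. This does not change the answer.

Let $Q=2+\max_{r<s}|e_r^*|+U\cdot\max_{r<s,\,i}|e_{r,i}|$, where empty maxima are zero. Put
\[
a_i=\sum_{r=0}^sQ^re_{r,i}\qquad\text{and}\qquad a^*=\sum_{r=0}^sQ^re^*_r.
\]
Each of these numbers is at least $Q^s-(Q-1)\sum_{r<s}Q^r=1$. For a point $x$ in the domains, let $\Delta(x)=\sum_ia_ix_i-a^*$. We claim that $\Delta(x)=0$ if and only if $x$ satisfies all equations. Indeed, $\Delta(x)=\sum_rQ^r\rho_r$, where $\rho_r$ is the difference of the two sides of equation $r$, and $|\rho_r|<Q$ for $r<s$. If the sum vanishes, then divisibility by $Q$ gives $\rho_0=0,\dots,\rho_{s-1}=0$ in turn, and hence $\rho_s=0$.

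Let $M=1+|d^*|+U\cdot\max_i|d_i|+2\sum_i\max|F_i|$. For each $i\in\{0,\dots,k\}$ and $j\in\{1,\dots,u_i\}$, create an item with
\[
\text{weight}\quad Ma_i+d_i\qquad\text{and profit}\quad Ma_i-F_i(j)+F_i(j-1).
\]
Set $W=Ma^*+d^*$ and $P=Ma^*+F(0)$. All these numbers are positive, and the stated size bounds hold.

By convexity, the profits in group $i$ are nonincreasing in $j$. So a set with $x_i$ items from each group $i$ has weight $\sum_i(Ma_i+d_i)x_i$, and the largest profit of such a set is $M\sum_ia_ix_i-F(x)+F(0)$. The \knapsack\ instance is therefore a yes-instance if and only if some $x$ in the domains satisfies
\[
F(x)\;\le\;M\cdot\Delta(x)\;\le\;d^*-\sum_id_ix_i.
\]
Both outer terms are smaller than $M$ in absolute value. Hence this condition holds exactly when $\Delta(x)=0$, $F(x)\le0$, and $\sum_id_ix_i\le d^*$.
\end{proof}

\subsection{Lookup Gadget}

The next lemma is the core of the construction. With two convex terms, it tests whether $z=T(y)$ and trades a multiple of $z^2$ for a multiple of $y^2$.

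\begin{lemma}\label{lem:lookup}
Let $T:[q']\to[q]$ be any function and let $D\ge0$ be an integer. Put $R=2q$ and $K=2qD+1$, and define
\begin{align*}
G(u)&=\max_{j\in[q']}\Big\{3K(2Rju-R^2j^2)+K\,|u-Rj-T(j)|-D\,T(j)^2\Big\},\\
H(v)&=\max_{j\in[q']}\;3K(2Rjv-R^2j^2).
\end{align*}
Then $G$ and $H$ are convex, and all $y\in[q']$ and $z\in[q]$ satisfy
\begin{equation}\label{eq:lookup}
Dz^2+G(Ry+z)+H(Ry-z)=6KR^2y^2+\pi(y,z),
\end{equation}
where $\pi(y,z)=0$ if $z=T(y)$, and $\pi(y,z)\ge1$ otherwise.
\end{lemma}

\begin{proof}
Both functions are maxima of convex functions. We show that at $u=Ry+z$ and $v=Ry-z$, both maxima are attained by $j=y$.

Write $\theta_j=u-Rj$. The $j$th term of $G(u)$ equals
\[
3K(u^2-\theta_j^2)+K|\theta_j-T(j)|-D\,T(j)^2.
\]
As $\theta_y=z$, the term for $j=y$ is at least $3K(u^2-z^2)-Dq^2$. For $j\ne y$ we have $|\theta_j|\ge R-z\ge q+1$. This implies $\theta_j^2-z^2\ge|\theta_j|$ and $|\theta_j-T(j)|\le2|\theta_j|$. So the $j$th term is at most $3K(u^2-z^2)-K|\theta_j|$. Since $K|\theta_j|\ge Dq^2$, we obtain
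\[
G(u)=3K(u^2-z^2)+K|z-T(y)|-D\,T(y)^2.
\]
Similarly, the $j$th term of $H(v)$ equals $3K(v^2-(v-Rj)^2)$. Here $|v-Ry|=z$, while $|v-Rj|\ge R-z>z$ for $j\ne y$. Thus $H(v)=3K(v^2-z^2)$.

Now $u^2+v^2-2z^2=2R^2y^2$, so~\eqref{eq:lookup} holds with
\[
\pi(y,z)=K|z-T(y)|+D\,(z^2-T(y)^2).
\]
This vanishes for $z=T(y)$. Moreover, $|z^2-T(y)^2|\le2q|z-T(y)|$, and so $\pi(y,z)\ge|z-T(y)|$.
\end{proof}

We now connect such gadgets into circuits.

\begin{definition}
A \emph{table circuit} is a sequence of wires. Each wire $z$ has a range $[q_z]$ with $q_z\ge2$, and is of one of three types:
\begin{itemize}
\item an \emph{input bit}, with $q_z=2$;
\item a \emph{sum gate} $z=\alpha y+y'$, for earlier wires $y,y'$ and an integer $\alpha\ge1$, with $q_z=\alpha(q_y-1)+q_{y'}$;
\item a \emph{table gate} $z=T(y)$, for an earlier wire $y$ and an explicitly listed function $T:[q_y]\to[q_z]$.
\end{itemize}
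Its \emph{width} is the maximum of $q_z$ over all wires and of $q_yq_z$ over all table gates. A \emph{computation} assigns to each wire a value in its range so that all gate relations hold.
\end{definition}

\begin{lemma}\label{lem:circuit}
Given a table circuit with $m$ wires and width $V$, we can construct in $(mV)^{O(1)}$ time a \convex\ with cost $\Phi$ and the following properties.
\begin{itemize}
\item[(i)] It has at most $3m$ variables, among them one with domain $[q_z]$ for each wire $z$. It has at most $2m$ equations, domains of total size $O(mV)$, and numbers of $O(m\lg V)$ bits.
\item[(ii)] Every point in the domains that satisfies the equations has $\Phi\ge0$. Those with $\Phi=0$, restricted to the wires, are exactly the computations of the circuit.
\end{itemize}
\end{lemma}

\begin{proof}
Give each wire $z$ a debt $D_z$, initially zero, and process the wires from last to first. Processing a wire raises only the debts of earlier wires, so $D_z$ has its final value when $z$ is reached. At that point we define a cost term $\varphi_z$ as follows.
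\begin{itemize}
\item If $z=\alpha y+y'$ is a sum gate, add this equation. Also add a variable $u_z$ with domain $\{-q_z,\dots,q_z\}$ and the equation $u_z=\alpha y-y'$. Put $\varphi_z=D_zu_z^2$. Raise $D_y$ by $2\alpha^2D_z$, and raise $D_{y'}$ by $2D_z$.
\item If $z=T(y)$ is a table gate, take $R,K,G,H$ from Lemma~\ref{lem:lookup} with $D=D_z$. Add variables $u_z,v_z$ with domain $\{-q_z,\dots,2q_yq_z\}$ and the equations $u_z=Ry+z$ and $v_z=Ry-z$. Put $\varphi_z=G(u_z)+H(v_z)$. Raise $D_y$ by $6KR^2$.
\item If $z$ is an input bit, put $\varphi_z=-D_zz$.
\end{itemize}
The cost $\Phi=\sum_z\varphi_z$ is a sum of convex integer-valued functions of single variables.

Let $D_{z\to y}$ be the amount by which processing $z$ raises $D_y$. At any point in the domains that satisfies the equations, every wire $z$ satisfies
\[
D_zz^2+\varphi_z=\pi_z+\sum_yD_{z\to y}\,y^2,
\]
where $\pi_z$ is the penalty $\pi$ of Lemma~\ref{lem:lookup} for a table gate, and $\pi_z=0$ otherwise. For the three types of wires, this follows from~\eqref{eq:parallelogram}, from~\eqref{eq:lookup}, and from $z^2=z$, respectively. Sum over all $z$. Since $\sum_zD_{z\to y}=D_y$, the squares cancel, and we are left with
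\[
\Phi=\sum_z\pi_z.
\]
Thus $\Phi\ge0$, with equality exactly when all table gates are correct. The sum gates are correct by the equations. Conversely, in any computation the values prescribed for $u_z$ and $v_z$ lie in their domains. This proves (ii).

For (i), only the bit lengths need an argument. Processing $z$ raises the total debt by at most $4V^2D_z$ for a sum gate, and by $24q_z^2(2q_zD_z+1)$ for a table gate. Both amounts are at most $48V^3(D_z+1)$. Hence each step multiplies $1+\sum_yD_y$ by at most $49V^3$, and all debts are at most $(49V^3)^m$. Every other number is bounded by a polynomial in $V$ and one debt. In particular, the tables of $G$ and $H$ can be computed from their definitions within the stated time.
\end{proof}

We may add equations that prescribe the values of some wires. By Lemmas~\ref{lem:convex} and~\ref{lem:circuit}, deciding whether a computation with these values exists reduces in $(mV)^{O(1)}$ time to \knapsack\ with
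\begin{equation}\label{eq:three}
\ws\le3m+1.
\end{equation}

\subsection{Encoding Cliques and Boolean Circuits}

\begin{lemma}\label{lem:clique}
A \clique\ instance with $2\le\kappa\le N$ can be transformed in $N^{O(1)}$ time into an equivalent \knapsack\ instance with $\ws\le6\kappa\lceil\lg N\rceil+3\kappa^2$. The exponent of the running time does not depend on $\kappa$.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil\lg N\rceil$, and add isolated vertices so that the vertex set is $[2^\lambda]$. From $\lambda$ input bits, $\lambda-1$ sum gates of the form $2y+y'$ produce an arbitrary element of $[2^\lambda]$. Create $\kappa$ vertices $y_1,\dots,y_\kappa$ in this way. For each pair $i<j$, add the sum gate $2^\lambda y_i+y_j$, followed by a table gate with range $[2]$ that outputs $1$ exactly when $y_i$ and $y_j$ are distinct and adjacent. Prescribe the value $1$ for all table gates.

A computation with these values exists if and only if the graph has a $\kappa$-clique. The circuit has $\kappa(2\lambda-1)+\kappa(\kappa-1)$ wires and width at most $8N^2$. The lemma follows from~\eqref{eq:three}.
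\end{proof}

The next lemma is needed only for part (b) of Hypothesis~\ref{hyp:strong}. It shows that $\ws$ can be much smaller than the number of Boolean gates being simulated. Its recursion is in the spirit of Valiant's universal circuits~\cite{Valiant}.

\begin{lemma}\label{lem:boolean}
Satisfiability of a Boolean circuit with $\nu$ inputs and $S\le\nu^2/\lg^2\nu$ gates of fan-in at most two reduces in $2^{O(\nu/\lg\nu)}$ time to \knapsack\ with $\ws=O(\nu)$.
\end{lemma}

\begin{proof}
Let $b=\lceil\nu/\lg\nu\rceil$. A \emph{word} is a wire $y$ with $q_y\le2^b$, which we view as holding up to $b$ bits. Any function from two words $y,y'$ to one word is computed by the sum gate $2^by+y'$ and one table gate, within width $2^{3b}$. We call this an \emph{operation}. By~\eqref{eq:three}, it suffices to evaluate the circuit with $O(\nu)$ operations.

A list of $r$ bits is \emph{packed} if it is stored in order in $\lceil r/b\rceil$ words. Suppose that some list is stored in order in $\ell$ words. Then any fixed sublist of $r$ bits can be packed with at most $\ell+\lceil r/b\rceil$ operations. Indeed, we use one operation for each pair of a source word and a target word that share a bit. As the order is preserved, each such pair advances the source or the target relative to the previous pair.

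Order the inputs and gates topologically, with the inputs first. For an interval $\Gamma$ of $s$ gates, let $\operatorname{ext}(\Gamma)$ be the ordered list of the values of the inputs and gates that precede $\Gamma$ and are read by it. This list has at most $2s$ bits. We compute the packed values of $\Gamma$ from the packed list $\operatorname{ext}(\Gamma)$ recursively.

If $s\le b$, one operation suffices. Otherwise split $\Gamma$ into halves $\Gamma_1,\Gamma_2$. The list $\operatorname{ext}(\Gamma_1)$ is a sublist of $\operatorname{ext}(\Gamma)$, so we pack it and evaluate $\Gamma_1$. The list $\operatorname{ext}(\Gamma_2)$ is a sublist of $\operatorname{ext}(\Gamma)$ followed by the values of $\Gamma_1$, so we pack it and evaluate $\Gamma_2$. Finally we pack the two results together. Apart from the recursive calls, this takes $O(s/b)$ operations.

The whole recursion thus takes $O((1+S/b)\lg\nu)=O(\nu)$ operations. Packing the input bits at the start takes $O(\nu)$ more. A last operation extracts the output bit, whose value we prescribe to be $1$.
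\end{proof}

\subsection{Prefix Selection Gadget}

Fix a \knapsack\ instance $I$ with $k$ different weights, written as in~\eqref{eq:grouped}. A \emph{prefix} of length $r\le k$ is a tuple $(x_1,\dots,x_r)$ with $x_i\in[n_i+1]$. It is \emph{extendable} if some solution of $I$ starts with it.

\begin{lemma}\label{lem:prefix}
There is an absolute constant $B$ with the following property. Let $\lambda\ge1$ be an integer, and let $\mathcal A$ be a nonempty set of at most $2^\lambda$ prefixes of the same length $r\ge1$. In $(2^\lambda|I|)^{O(1)}$ time we can construct a \knapsack\ instance $I_{\mathcal A}$ with
\[
\ws(I_{\mathcal A})\le3k+6\lambda\qquad\text{and}\qquad|I_{\mathcal A}|\le2^\lambda(\lambda|I|)^B
\]
that is a yes-instance if and only if $\mathcal A$ contains an extendable prefix.
\end{lemma}

\begin{proof}
List $\mathcal A$, with repetitions if needed, as $\sigma_0,\dots,\sigma_{2^\lambda-1}$. Build a table circuit in which $\lambda$ input bits and $\lambda-1$ sum gates produce an index $j\in[2^\lambda]$. For each $i\le r$, add a table gate $x_i$ with range $[n_i+1]$ that maps $j$ to the $i$th entry of $\sigma_j$. This circuit has $m=2\lambda-1+r$ wires and width at most $2^\lambda(n+1)$.

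Take the program of Lemma~\ref{lem:circuit}, with cost $\Phi$. Add variables $x_i\in[n_i+1]$ for $r<i\le k$, and the inequality $\sum_{i=1}^kw_ix_i\le W$. Replace the cost by
\[
F=(1+p(\mathcal X))\cdot\Phi+P-\sum_{i=1}^kp_i(x_i),
\]
which is again a sum of convex functions of single variables. If $\Phi\ge1$, then $F>0$. So for points satisfying the equations, $F\le0$ holds exactly when $\Phi=0$ and $\sum_ip_i(x_i)\ge P$. By Lemma~\ref{lem:circuit}(ii), the program is a yes-instance if and only if some $\sigma_j$ extends to a solution of~\eqref{eq:grouped}.

Let $I_{\mathcal A}$ be the instance given by Lemma~\ref{lem:convex}. It has at most $3m+(k-r)+1\le3k+6\lambda$ different weights. It has $2^\lambda(\lambda|I|)^{O(1)}$ items, and its numbers have $(\lambda|I|)^{O(1)}$ bits.
\end{proof}

\subsection{From Compressions to Refutations}

The pruning step in the following proof is due to Fomin and Golovach~\cite{FG}, who apply it to the search tree of a Boolean formula. Lemma~\ref{lem:prefix} lets us apply it to the search tree of the \knapsack\ instance itself, losing only a constant factor in the parameter.

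\begin{proof}[Proof of Theorem~\ref{thm:refute}]
For (i), we describe a nondeterministic algorithm on an instance $I$ with $k$ different weights. Its first option is to run the algorithm of Lemma~\ref{lem:upper} and accept if the answer is no. Its second option is to guess an integer $\lambda\ge1$, set $t=2^\lambda$, and maintain a set $\mathcal L$ that initially contains only the empty prefix. For $r=1,\dots,k$, it does the following.
\begin{enumerate}
\item Replace $\mathcal L$ by the set of all prefixes of length $r$ that extend a member of $\mathcal L$.
\item While $|\mathcal L|\ge t$, guess two nonempty subsets $\mathcal A,\mathcal B$ of the first $t$ members of $\mathcal L$, and a prefix $\sigma\in\mathcal A\setminus\mathcal B$. Run the compression on $I_{\mathcal A}$ and on $I_{\mathcal B}$. If both runs output the same string, delete $\sigma$ from $\mathcal L$. Otherwise reject.
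\end{enumerate}
At the end, it accepts if no member of $\mathcal L$ is a solution.

Suppose that $I$ is a yes-instance. We claim that $\mathcal L$ always contains an extendable prefix. This holds initially, and Step~1 preserves it. In Step~2, equal outputs imply that $I_{\mathcal A}$ and $I_{\mathcal B}$ have the same answer. So if the deleted prefix $\sigma$ is extendable, then $\mathcal B$ contains an extendable prefix, which is not deleted. This proves the claim. An extendable prefix of length $k$ is a solution, so no run accepts.

Now suppose that $I$ is a no-instance. Let $\lambda$ be the least integer such that $t=2^\lambda$ satisfies
\[
t^\varepsilon\ge4f(9k)\cdot|I|^{2B}.
\]
Then $4\le t\le2(4f(9k)|I|^{2B})^{1/\varepsilon}$. If $\lambda>k$, the first option accepts in $(t|I|)^{O(1)}$ time. So assume $\lambda\le k$, and hence also $\lambda\le|I|$. By Lemma~\ref{lem:prefix}, every instance $I_{\mathcal A}$ has at most $9k$ different weights and length at most $t|I|^{2B}$. Some run of the compression therefore maps it to a string of length at most
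\[
f(9k)\cdot t^{1-\varepsilon}|I|^{2B}\le t/4\le t-2.
\]
There are $2^{t-1}-1$ such strings, but $t$ prefixes have $2^t-1$ nonempty subsets. Hence two different subsets share an output, and after exchanging their names if necessary, $\mathcal A\setminus\mathcal B$ is nonempty. Thus every iteration of Step~2 has a successful guess, and some run accepts.

This run makes at most $kt(n+1)$ deletions, each of which takes $(t|I|)^{O(c)}$ time. The bound on $t$ gives the running time claimed in (i).

For (ii), suppose that refutations take at most $f(k)|I|^d$ steps. The kernel nondeterministically does one of three things. It may output $I$. It may guess a solution and, if the guess is correct, output a fixed yes-instance. Or it may run the refutation algorithm for $|I|^{d+1}$ steps and, if that accepts, output a fixed no-instance. All other runs give up. Every output is equivalent to $I$. If $|I|\le f(k)$, the first output is short enough. Otherwise one of the other two options succeeds.
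\end{proof}

We remark that the first option, and with it Theorem~\ref{thm:luo}, is unnecessary when $f(k)=O(2^{\delta k})$ with $\delta\le\varepsilon/24$. In that case Lemma~\ref{lem:prefix} bounds the output length by $O(2^{3\delta k}|I|^B\,t^{1-\varepsilon/2})$ for every $\lambda$, so pruning succeeds for some $t=O((2^{3\delta k}|I|^B)^{2/\varepsilon})$. This case covers both lower bounds below.

For Theorem~\ref{thm:main} we also use a known observation: a subexponential dependence on a parameter of order $h(\kappa)\lg N$ is a fixed-parameter dependence on $\kappa$ (see, e.g.,~\cite[Lemma 3.1]{Exactly}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper} with $\varepsilon=1$ and $c\ge\max\{A,A/\delta\}$.

Suppose that there is a compression of size $f(\ws)|I|^{1-\varepsilon}$ with $f(k)=2^{o(k)}$. Passing to running maxima, we may assume that $f$ is nondecreasing and at least $1$. By Theorem~\ref{thm:refute}, \knapsack\ can be refuted in $g(\ws)|I|^d$ time, for a constant $d$ and a nondecreasing function $g\ge1$ with $g(k)=2^{o(k)}$.

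Consider a \clique\ instance, where we may assume $2\le\kappa\le N$. Lemma~\ref{lem:clique} turns it into a \knapsack\ instance of length $N^{O(1)}$ with $\ws\le6\kappa^2\lceil\lg N\rceil$. Choose $k_\kappa$ such that $\lg g(k)\le k/(6\kappa^2)$ for all $k\ge k_\kappa$. Then
\[
g(\ws)\le\max\big\{g(k_\kappa),\,2^{\lceil\lg N\rceil}\big\}\le2g(k_\kappa)\cdot N.
\]
So \clique\ can be refuted in $g(k_\kappa)\cdot N^{O(1)}$ time, which contradicts Hypothesis~\ref{hyp:weak}.
\end{proof}

If the $o(\ws)$ term has a computable rate of convergence, then $g$ and $k_\kappa$ can be chosen computable, and we obtain W[1] $\subseteq$ para-coNP. The same calculation applies to deterministic algorithms. It shows, with this reading of $o(\ws)$, that \knapsack\ cannot be solved in $2^{o(\ws)}\cdot|I|^{O(1)}$ time unless FPT $=$ W[1].

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The kernel is given by Lemma~\ref{lem:upper}. Suppose that there is a compression of size $O(2^{a\varepsilon\ws/c}|I|^{1-\varepsilon})$ running in $O(|I|^c)$ time. By Theorem~\ref{thm:refute}, \knapsack\ can be refuted in time
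\[
O\big(2^{9Ca\ws}\cdot|I|^{Cc/\varepsilon}\big).
\]

If part (a) of Hypothesis~\ref{hyp:strong} holds, let $a=\gamma/(108C)$. By Lemma~\ref{lem:clique}, for each fixed $\kappa$ we can refute \clique\ in $O(N^{\gamma\kappa/2+d})$ time, where $d$ depends only on $c$ and $\varepsilon$. This is $O(N^{\gamma\kappa})$ for all large $\kappa$, a contradiction.

If part (b) holds, let $C'$ be a constant such that $\ws\le C'\nu$ in Lemma~\ref{lem:boolean}, and let $a=\gamma/(18CC')$. We obtain refutations for the circuits in $2^{\gamma\nu/2+o(\nu)}$ time, again a contradiction. In both cases, $a$ is independent of $c$ and $\varepsilon$.
\end{proof}

\section{Turing Kernels for Parameter \texorpdfstring{\boldmath$\ws$}{w\#}}

We now prove Theorem~\ref{thm:turing}. Hardness is already at hand, so the work lies in reducing \knapsack\ back to \clique. The obstacle is that the numbers may have far more than $\ws^{O(1)}$ bits. We handle them with two known ideas. Following Nederlof et al.~\cite{NLZ}, we replace an inequality by a choice among few equations. Following Harnik and Naor~\cite{HN}, we test these equations modulo a random prime.

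\begin{lemma}\label{lem:scaling}
Let $g_1,\dots,g_k$ be integers of absolute value less than $2^L$, and let $s_h=\sum_i\lfloor g_i/2^h\rfloor$. Then $\sum_ig_i\ge0$ if and only if $0\le s_h\le k$ for some $h\in\{0,\dots,L\}$.
\end{lemma}

\begin{proof}
If $s_h\ge0$, then $\sum_ig_i\ge2^hs_h\ge0$. Conversely, suppose that $s_0\ge0$, and take the largest $h\le L$ with $s_h\ge0$. If $h=L$, then every summand is at most zero, so $s_h=0$. Otherwise $s_{h+1}<0$, and $s_h\le2s_{h+1}+k\le k$.
\end{proof}

\begin{lemma}\label{lem:membership}
A randomized polynomial-time algorithm maps each \knapsack\ instance to a \clique\ instance with $\kappa\lg N\le(\ws+1)^{O(1)}$. Yes-instances are always mapped to yes-instances. No-instances are mapped to no-instances with probability at least $2/3$.
\end{lemma}

\begin{proof}
Let $k=\ws$. If $|I|\ge2^k$, we solve the instance in polynomial time by Lemma~\ref{lem:upper}. So assume $|I|<2^k$. Write each of the two inequalities in~\eqref{eq:grouped} as $\sum_ig_i(x_i)\ge0$, absorbing the constant into $g_1$. All values satisfy $|g_i(x_i)|<2^L$ for some $L=O(|I|)$. By Lemma~\ref{lem:scaling}, the inequality holds at $x$ if and only if one of the integers
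\begin{equation}\label{eq:tests}
\sum_{i=1}^k\lfloor g_i(x_i)/2^h\rfloor-s,\qquad h\in[L+1],\quad s\in[k+1],
\end{equation}
is zero.

Call a prime \emph{bad} if it divides a nonzero integer of the form~\eqref{eq:tests}, for either inequality and any $x$. There are at most $(n+1)^k\le2^{k^2}$ vectors $x$, and each nonzero integer~\eqref{eq:tests} has $O(L+k)$ prime divisors. So there are $2^{O(k^2)}$ bad primes. For a large enough constant $C''$, they form at most a sixth of the primes below $2^{C''k^2}$. By sampling $O(k^2)$ integers in this range and testing them for primality, we find a uniformly random such prime $\mu$ with probability at least $5/6$. If we find none, we output a fixed yes-instance.

We next build a system of constraints, each given by the list of its allowed tuples. It has variables $x_1,\dots,x_k$, and the following parts for each of the two inequalities.
\begin{itemize}
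\item There is a variable $h\in[L+1]$, and there are Boolean variables for the bits of $k$ residues $\rho_1,\dots,\rho_k$ modulo $\mu$.
\item For each $i$, one constraint on $x_i$, $h$, and the bits of $\rho_i$ states that $\rho_i=\lfloor g_i(x_i)/2^h\rfloor\bmod\mu$. It has $(n_i+1)(L+1)$ allowed tuples.
\item A Boolean circuit of size $k^{O(1)}$ tests whether $\sum_i\rho_i\equiv s\pmod\mu$ for some $s\in[k+1]$. Each of its gates gets a variable and a constraint, and one more constraint sets its output to true.
\end{itemize}
A solution of $I$ always extends to a satisfying assignment of this system. If $\mu$ is not bad, then conversely every satisfying assignment gives a solution of $I$.

Let $\kappa=k^{O(1)}$ be the number of constraints. Create a vertex for each pair of a constraint and one of its allowed tuples. Join two vertices if they belong to different constraints and agree on all shared variables. The $\kappa$-cliques of this graph correspond to the satisfying assignments. The graph has $N=O(\kappa|I|^2)$ vertices, so $\lg N=O(k)$.
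\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
Lemma~\ref{lem:clique} gives a PPT from \clique\ with parameter $\kappa\lg N$ to \knapsack\ with parameter $\ws$, the cases $\kappa<2$ and $\kappa>N$ being trivial. By Theorem~\ref{thm:wk}, \knapsack\ is WK[1]-hard, and a polynomial Turing kernel for it yields one for every problem in WK[1]. Lemma~\ref{lem:membership} gives completeness under randomized reductions.

Finally, suppose that every problem in WK[1] has a polynomial Turing kernel. We remove the randomness from Lemma~\ref{lem:membership} by Adleman's argument~\cite{Adleman}. On a no-instance of length $\ell$, the probability that $\ell$ independent runs all produce yes-instances is at most $3^{-\ell}$. There are at most $2^\ell$ instances of length $\ell$. Hence some string of $\ell^{O(1)}$ random bits makes at least one of the $\ell$ runs correct on every no-instance of that length. Let $\omega_\ell$ be the lexicographically first such string.

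Extend the oracle of the Turing kernel for \clique\ so that it also answers a query $(\ell,i)$ with the $i$th bit of $\omega_\ell$. Consider a \knapsack\ instance of length $\ell$. If $\ell\ge2^{\ws}$, we solve it directly. Otherwise we read $\omega_\ell$ from the oracle, using queries of $O(\lg\ell)=O(\ws)$ bits. We then construct the $\ell$ instances of \clique, decide each with its Turing kernel, and answer yes exactly when all of them are yes-instances. This algorithm is deterministic and correct, it runs in polynomial time, and all its queries have length polynomial in $\ws$.
\end{proof}

\end{document}
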